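\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\ad}{\mathrm{ad}_\lambda}
\newcommand{\area}{\mathcal{A}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{First law of black hole mechanics in Einstein-Yang-Mills theory:
absence of non-Abelian charge terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang-Mills surface terms in the first law are evaluated for stationary,
asymptotically flat black holes with any compact gauge group, extremal ones
included. Under stated regularity assumptions, the potentials on the horizon
and at infinity are shown to extend to covariantly constant fields on the
whole exterior. The two terms therefore combine into one conserved charge,
and both vanish when the gauge field is irreducible. Given a maximal slice,
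it also follows that stationary solitons and nonrotating SU(2) black holes
with a bifurcate horizon are static.
\end{abstract}

\section{Introduction}

For a charged and rotating black hole in Einstein-Maxwell theory, the first
law \cite{bch} reads
\begin{equation}
\frac{\kappa}{8\pi}\delta\area=\delta M-\Omega_H\delta J-\Phi_{bh}\delta Q .
\label{em}
\end{equation}
Here $\area$, $\kappa$, $\Omega_H$ and $\Phi_{bh}$ are the area, surface
gravity, angular velocity and potential of the horizon. A single charge
appears because the Maxwell flux is the same through the horizon and through
infinity. In Einstein-Yang-Mills (EYM) theory the field carries charge
itself, and one finds instead
\begin{equation}
\frac{\kappa}{8\pi}\delta\area=\delta M-\Omega_H\delta J
-\frac1{4\pi}\int_\infty\ip{\Phi_t}{\delta{*F}}
+\frac1{4\pi}\int_{S}\ip{\Phi_\xi}{\delta{*F}} .
\label{old}
\end{equation}
In a stationary gauge $\Phi_t=t^aA_a$ and $\Phi_\xi=\xi^aA_a$, where $t^a$
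and $\xi^a$ are the stationary and horizon Killing fields. The surface $S$ is
a cross section of the horizon.

The integral at infinity was found by Sudarsky and Wald \cite{sw1}, whose
gauge assumptions make $\Phi_\xi$ vanish on the horizon. Gao \cite{gao}
dispensed with the bifurcation surface and obtained the integral over $S$.
He could reduce it to a potential times a charge only under the conditions
used for isolated horizons \cite{afk}, and left open whether these are
compatible with stationarity. The same difficulty is reported in
\cite{hwx}. Prabhu \cite{prabhu} gave a gauge invariant treatment of
bifurcate horizons, in which each integral is a sum of constant potentials
times perturbed charges. His charges on the horizon and at infinity are in
general unrelated, and he argued that the horizon term can be removed only in
special situations. Nonstationary perturbations on an arbitrary cross section
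were treated by Hollands, Wald and Zhang \cite{hwz}, and Abelian gauge fields
were included by Visser and Yan \cite{vy}.

These works do not determine which potentials the field equations allow. Our
main purpose is to do so. We show that there are Lie algebra valued fields
$\lambda_H$ and $\lambda_\infty$ on the whole exterior such that
\begin{equation}
D_a\lambda_H=D_a\lambda_\infty=0,\qquad
\Phi_\xi=\lambda_H\ \text{on the horizon},\qquad
\Phi_t-\lambda_\infty\to0\ \text{at infinity}.
\label{main}
\end{equation}
The two integrals in Eq.~\eqref{old} then merge into one charge which obeys a
Gauss law [see Eq.~\eqref{law}]. A gauge field is called irreducible if
$D_a\lambda=0$ has no nonzero solution. For such a field both potentials
vanish, and the first law has its vacuum form even when the black hole is
electrically charged. For SU(2) this covers every solution that is not an
embedded Einstein-Maxwell solution. The assumptions are listed in Sec.~2.

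A simple example suggests why this should be true. Embed the
Reissner-Nordstr\"om solution in SU(2), using the ingoing coordinate $v$:
\begin{equation}
A_a=\left(V-\frac Qr\right)(dv)_a\,\tau_3 .
\end{equation}
Now add a small $v$-independent field orthogonal to $\tau_3$. It behaves as a
wave of frequency $\omega=V-Q/r_+$ near the horizon, and of frequency $V$
near infinity. If $\omega\ne0$, one solution carries energy through the
horizon, while the other goes as $(r-r_+)^{\pm i\omega/\kappa}$ and is not
smooth. This is the mechanism behind the synchronization condition for scalar
hair \cite{hr}. If $V\neq0$, the field oscillates at large $r$ and decays too
slowly, as van der Bij and Radu observed \cite{br}. For a proof one must
treat the nonlinear equations without an ansatz, and exclude non-Abelian
components that vanish faster than any power. We do this with a coupled
system of wave and transport equations, of the kind used to extend Killing
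fields without analyticity \cite{aik,ik,alexakis}.

Our second purpose is to apply Eq.~\eqref{main} to the staticity problem. The
EYM staticity theorem of \cite{sw1,sw2} assumes that the product of the
potential and the charge at infinity vanishes. Linear perturbation theory
suggested that rotating solitons exist, as well as nonstatic black holes with
$J=0$ \cite{bhsv}. Van der Bij and Radu \cite{br} conjectured that the
solitons do not exist, and left the proof open. In Sec.~7 we prove this under
our assumptions, and remove the extra hypothesis from the SU(2) staticity
theorem.

\section{First order variation of stationary EYM spacetimes}

Let $G$ be a compact group, with an invariant positive inner product
$\ip{\cdot}{\cdot}$ on its Lie algebra. The bundle need not be trivial. We
write $D_a=\grad_a+[A_a,\cdot\,]$. The four dimensional Lagrangian
$(R-\ip{F_{ab}}{F^{ab}})/16\pi$ gives
\begin{equation}
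D_aF^{ab}=0,\qquad
R_{ab}=2\ip{F_{ac}}{F_b{}^c}-\tfrac12g_{ab}\ip{F_{cd}}{F^{cd}} .
\label{eom}
\end{equation}
We consider a smooth solution with a stationary Killing field $t^a$, and
possibly an axial Killing field $\varphi^a$. As in \cite{prabhu}, these are
assumed to lift to commuting infinitesimal automorphisms of the bundle which
preserve the connection. The lift of a Killing field $X^a$ is described by a
smooth adjoint field $\Phi_X$ with
\begin{equation}
D_b\Phi_X=-X^aF_{ab}.
\label{mom}
\end{equation}
In a gauge invariant under the lift, $\Phi_X=X^aA_a$. An adjoint valued
tensor is called invariant if its gauge covariant Lie derivative along $X^a$
equals its commutator with $\Phi_X$. We make three assumptions.

\medskip\noindent
(i) There is an asymptotically flat end with $t^a=\pa_t$, on which
$\varphi^a$, if present, is a rotation. The end is covered by finitely many
cones, each with a stationary gauge in which
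\begin{equation}
g_{\mu\nu}-\eta_{\mu\nu}=O_*(r^{-1}),\quad A_t=O_*(1),\quad
A_i=O_*(r^{-1}),\quad F_{\mu\nu}=O_*(r^{-2}).
\label{fall}
\end{equation}
Here $O_*(r^{-p})$ means that the $n$th Cartesian derivatives are
$O(r^{-p-n})$ for all $n\geq0$. No expansion in powers of $1/r$ is assumed.

\medskip\noindent
(ii) The future horizon $\hor\simeq\mathbb R\times S$ is a Killing horizon of
$\xi^a=t^a+\Omega_H\varphi^a$, with constant $\kappa\ge0$. The metric, the
connection and the lifts are smooth up to $\hor$. The section $S$ is a
sphere, which is rotated by $\varphi^a$. The axial field is required only if
$\Omega_H\neq0$ or $\kappa=0$. For a soliton, (ii) is omitted.

\medskip\noindent
(iii) The open exterior region is connected and simply connected. At each of
its points, either some linear combination of $t^a$ and $\varphi^a$ is
timelike, or the fields are analytic nearby.

\medskip
Simple connectedness follows from topological censorship \cite{cw1}. The
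second part of (iii) allows ergoregions such as that of the Kerr metric.
Assumption (iii) will not be used before Sec.~6.

Near $\hor$ we use Gaussian null coordinates, with $\xi^a=\pa_v$ and the
exterior at $r>0$:
\begin{equation}
ds^2=2dv\,dr-rf\,dv^2+2rh_A\,dv\,dx^A+\gamma_{AB}dx^Adx^B,\qquad
f|_{r=0}=2\kappa .
\label{gnc}
\end{equation}
The nonzero components of the inverse metric are $g^{vr}=1$,
$g^{rr}=rf+r^2h_Ah^A$, $g^{rA}=-rh^A$ and $g^{AB}=\gamma^{AB}$. The
Raychaudhuri equation gives $R_{vv}=0$ on $\hor$. By Eqs.~\eqref{eom} and
\eqref{mom},
\begin{equation}
F_{vA}=0,\qquad D_A\Phi_\xi=D_v\Phi_\xi=0\qquad\text{on }\hor .
\label{zeroth}
\end{equation}

We now recall the variational identity of \cite{iw,gao,prabhu,hwz}, in a form
that does not require $\kappa\ne0$. Take any smooth solution of the
linearized equations with $\delta g_{\mu\nu},\delta A_i=O(r^{-1})$,
$\delta A_t=O(1)$ and $\pa\delta g_{\mu\nu},\delta F_{\mu\nu}=O(r^{-2})$. By a
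diffeomorphism we arrange that it preserves the form \eqref{gnc} near $S$,
with $\delta f$, $\delta h_A$ and $\delta\gamma_{AB}$ allowed to depend on
$v$. We hold $\xi^a$ and its lift fixed, so $\delta\Phi_\xi=\xi^a\delta A_a$.
The Noether charge and symplectic potential are
\begin{align}
16\pi\,q^{ab}&=\grad^b\xi^a-\grad^a\xi^b-4\ip{F^{ab}}{\Phi_\xi},\\
16\pi\,\theta^a&=g^{ab}g^{cd}(\grad_c\delta g_{bd}-\grad_b\delta g_{cd})
-4\ip{F^{ab}}{\delta A_b}.
\end{align}
Since the lift of $\xi^a$ is a symmetry of the background, the density
\begin{equation}
k^{ab}=\delta(\sqrt{-g}\,q^{ab})+\sqrt{-g}\,(\xi^a\theta^b-\xi^b\theta^a)
\end{equation}
is divergence free \cite{iw,prabhu}. Its fluxes through the two boundaries of
a hypersurface running from $S$ to infinity are therefore equal. For a closed
surface $C$ and an adjoint field $\chi$, put
\begin{equation}
Q_C[\chi]=\frac1{4\pi}\int_C\ip{\chi}{*F},\qquad
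\delta Q_C[\chi]=\frac1{4\pi}\int_C\ip{\chi}{\delta{*F}},
\end{equation}
oriented so that $*F$ measures the outward electric flux.

On $S$ we have $16\pi q^{vr}=f-4\ip{F^{vr}}{\Phi_\xi}$. The Killing equation
gives $\xi^b\grad^c\delta g_{bc}=\grad^c(\xi^b\delta g_{bc})=-\delta f$
there. Using Eq.~\eqref{zeroth},
\begin{equation}
16\pi\theta^r=-\delta f-\pa_v(\gamma^{AB}\delta\gamma_{AB})
+4\ip{F^{vr}}{\delta\Phi_\xi}.
\end{equation}
The terms in $\delta f$ and $\delta\Phi_\xi$ cancel in $k^{vr}$, and the flux
through $S$ is
$(\kappa\,\delta\area-\pa_v\delta\area)/8\pi-\delta Q_S[\Phi_\xi]$.

At infinity, the part of the flux due to $\varphi^a$ is $-\Omega_H\delta J$,
where $J$ is the canonical angular momentum \cite{iw,gao}. The gravitational
part due to $t^a$ is the variation of the ADM mass. In its Yang-Mills part
$\delta\Phi_t$ cancels as before, and $\ip{F^{ri}}{\delta A_i}=O(r^{-3})$
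does not contribute. Hence
\begin{equation}
\frac1{8\pi}(\kappa\,\delta\area-\pa_v\delta\area)
=\delta M-\Omega_H\delta J-\delta Q_\infty[\Phi_t]+\delta Q_S[\Phi_\xi].
\label{start}
\end{equation}
When two stationary black holes are compared, $\pa_v\delta\area=0$ and this
is Eq.~\eqref{old}.

\section{Unique continuation of gauge symmetries}

Let $\lambda$ be an adjoint field. Its failure to be covariantly constant is
measured by
\begin{equation}
Y_a=D_a\lambda,\qquad W_{ab}=D_aY_b-D_bY_a=[F_{ab},\lambda].
\label{yw}
\end{equation}
Note that $W_{ab}$ lies in the range of $\ad=[\lambda,\cdot\,]$. This
operator is antisymmetric, so $-\ad^2$ is positive definite on that range.

The Yang-Mills equation gives
\begin{equation}
D_aW^{ab}=[F^{ab},Y_a].
\label{div}
\end{equation}
With the Bianchi identity, it also expresses $D^cD_cF_{ab}$ as a multiple of
$[F_a{}^c,F_{cb}]$ plus contractions of $F$ with the Riemann tensor. We
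commute this relation with $\lambda$ and use the Jacobi identity. The result
is
\begin{equation}
D^cD_cW=F\star W+\mathrm{Riem}\star W+2[D^cF,Y_c]+[F,D^cY_c],
\label{wave}
\end{equation}
where $\star$ denotes a bilinear algebraic expression. If $\lambda$ is
parallel along a coordinate field $\pa_r$, then in coordinate components
\begin{equation}
Y_r=0,\qquad \pa_rY_\mu+[A_r,Y_\mu]=W_{r\mu}.
\label{trans}
\end{equation}

We shall meet the system \eqref{wave}, \eqref{trans} in four situations, and
one estimate covers them all. It is a Carleman estimate of the type used to
exclude embedded eigenvalues \cite{kato,mazzeo}. We derive it because the
coupling to Eq.~\eqref{trans} has to be included.

Consider a half cylinder $s\ge s_0$ over a closed surface with a fixed metric
$\gamma$ and derivative $\grad$. We write $O_*(e^{-ps})$ for a field which is
$O(e^{-ps})$ together with each of its derivatives. A field is rapidly
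decreasing if this holds for all $p$. Let
\begin{equation}
L=\pa_s^2+2\sqrt\epsilon\,\alpha^A\grad_A\pa_s
+\epsilon(\gamma^{AB}+c^{AB})\grad_A\grad_B,\qquad \alpha,c=O_*(e^{-s}),
\label{L}
\end{equation}
act on real vector valued functions. There are two cases:
\begin{align*}
\text{(I)}\quad&\epsilon=e^{-2s},&&q=0,&&
\N[u]=|u|+|\pa_su|+e^{-s}|\grad u|;\\
\text{(II)}\quad&\epsilon=1,&&q=e^{2s}\mathrm{diag}(\omega_j^2),&&
\N[u]=e^s|u|+|\pa_su|+|\grad u| .
\end{align*}
The $\omega_j$ are nonzero constants. We claim that \emph{if $u$ and $z$ are
rapidly decreasing and}
\begin{equation}
|Lu+qu|+|\pa_sz|\le C(\N[u]+|z|),
\label{uc}
\end{equation}
\emph{then both vanish for all sufficiently large $s$.}

Set $y=s$ and $m=1$ in case (I). Set $y=s+e^{-s/2}$ and $m=e^{-y/2}$ in case
(II). We first prove the $L^2$ estimate
\begin{equation}
\tau^{3/10}\,\|e^{\tau y}\N[u]\|\le C\,\|e^{\tau y}(L+q)u\|
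\label{carl}
\end{equation}
for all large $\tau$ and all rapidly decreasing $u$ supported in $s\geq s_1$,
where $s_1$ is large and fixed. Terms of size $O(\N[u])$ in $Lu$ can be
absorbed on the left, so we may discard them.

To remove $\alpha$, label the integral curves of
$\pa_s+\sqrt\epsilon\,\alpha^A\pa_A$ by their limit points at $s=\infty$.
This change of angular coordinates differs from the identity by
$O_*(e^{-s})$. It preserves the form of $L$ and replaces $\N$ and the measure
by equivalent ones. After division by $(dy/ds)^2$ it remains to consider
\begin{equation}
P=\pa_y^2+\grad_A\sigma^{AB}\grad_B+\tilde q,\qquad
\sigma^{AB}=\frac{\epsilon(\gamma^{AB}+c^{AB})}{(dy/ds)^2},\qquad
\tilde q=\frac q{(dy/ds)^2}.
\end{equation}
With a prime denoting $\pa_y$, we have for large $s$
\begin{equation}
-\sigma'\ge\tfrac14m\sigma,\qquad \tilde q'\ge\tilde q\ge0 .
\end{equation}
In case (II) the first inequality holds because $d^2y/ds^2=e^{-s/2}/4$
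dominates $\pa_sc$.

Put $w=e^{\tau y}u$ and $\psi=e^{\tau y}Pu=Tw-2\tau w'$, where $T=P+\tau^2$.
Integrating the cross term by parts, we get
\begin{align}
\|\psi\|^2&=\|Tw\|^2+4\tau^2\|w'\|^2
+2\tau\int\left(-\sigma'^{AB}\grad_Aw\cdot\grad_Bw+w\cdot\tilde q'w\right)
\nonumber\\
&\ge\|Tw\|^2+4\tau^2\|w'\|^2
+\frac\tau2\int\left(m|\grad w|_\sigma^2+w\cdot\tilde qw\right).
\label{c1}
\end{align}
Next we integrate $mw\cdot Tw$ by parts. Since $m\le1$ and $m''\ge0$,
\begin{equation}
\tau^2\int m|w|^2\le\|Tw\|\,\|mw\|+\|w'\|^2+\int m|\grad w|_\sigma^2 .
\end{equation}
By Eq.~\eqref{c1}, this implies
\begin{equation}
\tau^3\int m|w|^2\le C\|\psi\|^2 .
\label{c2}
\end{equation}
Because $e^{\tau y}u'=w'-\tau w$, Eqs.~\eqref{c1} and \eqref{c2} prove
Eq.~\eqref{carl} in case (I). In case (II) they bound
$\int(\tau e^{2y}+\tau^3e^{-y/2})|w|^2$ by $C\|\psi\|^2$, and
\begin{equation}
\tau e^{2y}+\tau^3e^{-y/2}\ge(\tau e^{2y})^{1/5}(\tau^3e^{-y/2})^{4/5}
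=\tau^{13/5}.
\end{equation}
Thus $\tau^2\|w\|^2\le C\tau^{-3/5}\|\psi\|^2$. Integrating $w\cdot Tw$ by
parts then gives
\begin{equation}
\int|\grad w|^2_\sigma\le\|Tw\|\,\|w\|+\tau^2\|w\|^2+\int w\cdot\tilde qw
\le C\tau^{-3/5}\|\psi\|^2,
\end{equation}
and Eq.~\eqref{carl} follows in this case too.

For $z$ we keep the original angular coordinates. If $z$ is supported in
$s\geq s_1$, one integration by parts gives
$\tau\|e^{\tau y}z\|\le\|e^{\tau y}z'\|$. Now let $u,z$ satisfy
Eq.~\eqref{uc}, and let $\chi(s)$ be a cutoff equal to $0$ for $s\le s_1$ and
to $1$ for $s\ge s_2$. The two estimates, applied to $\chi u$ and $\chi z$,
yield
\begin{equation}
(\tau^{3/10}-C)\,\|e^{\tau y}(\N[\chi u]+|\chi z|)\|\le Ce^{\tau y(s_2)},
\end{equation}
with $C$ independent of $\tau$. Letting $\tau\to\infty$, we obtain $u=z=0$
for $s>s_2$, as claimed.

In the applications $u$ and $z$ are sections of vector bundles. We turn them
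into functions by taking components along finitely many spanning sections,
built from local frames and a partition of unity on the sphere. This produces
only terms already allowed on the right of Eq.~\eqref{uc}.

\section{The Yang-Mills potential on the horizon}

Define $\lambda$ near $\hor$ by parallel transport of $\Phi_\xi|_\hor$ along
$\pa_r$. It is invariant under $\xi^a$ and $\varphi^a$. We use a
$v$-independent gauge with $A_r=0$, in which $\lambda=\lambda(x)$ and
$A_v=\lambda+O(r)$. By Eq.~\eqref{zeroth}, $Y$ vanishes on $\hor$.

We first show that $Y$ vanishes there to all orders. Suppose that
$Y_\mu=r^nb_\mu(x)+O(r^{n+1})$ for some $n\ge1$. Then
$W_{r\mu}=nr^{n-1}b_\mu+O(r^n)$, so $b_\mu$ lies in the range of $\ad$. The
components $W_{vA}$, $W_{AB}$, $W^{rA}$ and $W^{AB}$ are $O(r^n)$. At order
$r^{n-1}$, the $r$ component of Eq.~\eqref{div} is $n[\lambda,b_v]=0$. Hence
$b_v=0$, and it follows that
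\begin{equation}
W^{vA}=nr^{n-1}b^A+O(r^n),\qquad
W^{rA}=r^n\left([\lambda,b^A]+2n\kappa\,b^A\right)+O(r^{n+1}).
\end{equation}
The $A$ component of Eq.~\eqref{div} is
$[\lambda,W^{vA}]+\pa_rW^{rA}=O(r^n)$, or
\begin{equation}
(\ad+n\kappa)\,b_A=0 .
\end{equation}
The eigenvalues of $\ad$ on its range are imaginary and nonzero, so $b_A=0$
whether or not $\kappa$ vanishes. By induction, $Y$ and $W$ vanish to
infinite order on $\hor$.

Suppose now that $\kappa>0$. Put $r=e^{-2s}$, $u=W$ and $z=(Y,\grad Y)$,
where $\grad$ is the angular derivative. These fields are rapidly decreasing.
Equations \eqref{wave} and \eqref{trans} give
\begin{equation}
\left(g^{rr}\pa_r^2-2rh^A\grad_A\pa_r+\gamma^{AB}\grad_A\grad_B\right)W
=O(|W|+|\pa_rW|+|\grad W|+|z|).
\end{equation}
We multiply by $4r^2/g^{rr}=2r/\kappa+O(r^2)$. The result is
$Lu=O(\N[u]+|z|)$ in case (I), with reference metric
$\frac12\kappa\gamma_{AB}|_{r=0}$. Equation \eqref{trans} and its angular
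derivative give the same bound for $\pa_sz$. So Eq.~\eqref{uc} holds, and
$Y=0$ near $\hor$.

For $\kappa=0$ we need the structure of extremal horizons
\cite{colling}; see also \cite{ll}. There is a positive function $\Gamma$ on
$S$, unique up to scale, for which $Z_A=\Gamma h_A+\grad_A\Gamma$ is
divergence free. Under the null energy condition, which Eq.~\eqref{eom}
implies, $Z^A$ is a Killing field of $S$ (possibly zero) and
$a=\Gamma\pa_rf+|Z|^2/\Gamma$ is constant on $S$. Moreover, with
$\varrho=|F_{vr}|^2+\frac12\ip{F_{AB}}{F^{AB}}$, the horizon equations of
\cite{colling} give
\begin{equation}
a=\frac{|Z|^2}{2\Gamma}-\frac12\Delta\Gamma+\Gamma\varrho,\qquad
R_S=\frac{|Z|^2-|\grad\Gamma|^2}{2\Gamma^2}+\frac{\Delta\Gamma}\Gamma+2\varrho ,
\end{equation}
where $R_S$ is the scalar curvature of $S$. If $a\le0$, the first equation
would force $Z=0$, $\varrho=0$ and $\Gamma$ constant. Then $R_S=0$, which is
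impossible on a sphere. Thus $a>0$. By uniqueness $\Gamma$ is axisymmetric,
so $Z^A$ commutes with $\varphi^A$. Commuting Killing fields on a sphere are
proportional, and therefore $Z^A=k\varphi^A$ with $k$ constant.

We rename $r/\Gamma$ as $r$, put $r=e^{-s}$, and use the frame
$e_+=r^{-1}\pa_v$, $e_-=r\pa_r=-\pa_s$, $e_A=\pa_A$. Then
\begin{equation}
\Gamma g^{-1}=2e_+e_-+(a+O(r))\,e_-^2-2(k\varphi^A+O(r))\,e_Ae_-
+\Gamma\gamma^{AB}e_Ae_B .
\end{equation}
The metric components and the commutation coefficients of this frame are
smooth up to $r=0$. Hence so are the Levi-Civita connection coefficients and
the Riemann tensor. The components of $F$ are smooth as well, because of
Eq.~\eqref{zeroth}. On $v$-independent components,
$D_+=e^s\ad+O_*(1)$.

Take $z=(Y,\grad Y)$ in this frame, and $\N$ as in case (II). On the right of
Eq.~\eqref{wave}, $D_+$ is contracted only with the component $Y_-=0$. That
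side is therefore $O(|W|+|z|)$. On the left, axisymmetry gives
$\varphi^A\grad_AW=O_*(1)\star W$, so $\varphi^A\grad_A\pa_sW=O(\N[W])$.
Dividing by the coefficient of $\pa_s^2$, we obtain
\begin{equation}
LW-2e^s\Lambda\,\pa_sW=O(\N[W]+|z|),\qquad\Lambda=\ad/a .
\end{equation}
Here $L$ has the form \eqref{L} with $\epsilon=1$. We may include in its
angular derivative the gauge connection at $r=0$, for which $\Lambda$ is
parallel. The substitution $W=\exp(e^s\Lambda)\,u$ is an orthogonal
transformation, and $\N[u]$ is comparable to $\N[W]$. It gives
\begin{equation}
Lu-e^{2s}\Lambda^2u=O(\N[u]+|z|).
\end{equation}
The field $u$ lies in the range of $\ad$, where $-\Lambda^2$ has constant
positive eigenvalues. Splitting $u$ into eigenspaces and using
Eq.~\eqref{trans} for $\pa_sz$, we arrive at Eq.~\eqref{uc} in case (II).

Thus, for every $\kappa\ge0$, \emph{the horizon value of $\Phi_\xi$ extends
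to an invariant, covariantly constant field $\lambda_H$ on an exterior collar
of $\hor$.}

\section{The Yang-Mills potential at infinity}

We now work in the asymptotic end, with $r=e^s$. The two meanings of $O_*$
then agree. We shall use the following observation. If
$\pa_r\eta+[A_r,\eta]$ is prescribed to be $O_*(r^{-p-1})$ with $p>0$, there
is a unique solution $\eta$ tending to zero at infinity, and it is
$O_*(r^{-p})$. Indeed, $\eta$ is the integral from infinity of the parallel
transported source. Parallel transport from $r'$ to $r<r'$ is an isometry,
and by Eq.~\eqref{fall} its angular derivatives are bounded by powers of
$1+\ln(r'/r)$.

Let $\eta=O_*(r^{-1})$ be the solution with source $F_{rt}=D_r\Phi_t$, and
set $\lambda=\Phi_t-\eta$. This field is stationary and parallel along
$\pa_r$. It satisfies
\begin{equation}
Y_i=O_*(r^{-2}),\qquad Y_t=[\eta,\lambda]=O_*(r^{-1}),\qquad W=O_*(r^{-2}).
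\label{init}
\end{equation}
Any invariant polynomial of $\lambda$ is independent of $r$, and its angular
derivatives are $O(r^{-1})$. It is therefore constant, and so are the
eigenvalues of $\ad$. Consequently the spectral projections of $-\ad^2$, and
its inverse on its range, are fixed polynomials in $\ad$. In particular they
are $O_*(1)$.

Since $A_t=\lambda+O_*(r^{-1})$, the Cartesian components of
Eq.~\eqref{wave} take the form
\begin{equation}
g^{ij}\pa_i\pa_jW-\ad^2W
=O_*(r^{-1})\star(W,\pa W)+O_*(r^{-2})\star(Y,\pa Y).
\label{helm}
\end{equation}
Suppose that $W=O_*(r^{-n})$ for an integer $n\ge2$. Then $Y=O_*(r^{1-n})$.
For $n=2$ this is contained in Eq.~\eqref{init}. For $n\ge3$ we apply the
observation above to Eq.~\eqref{trans} in polar coordinates, noting that
$Y_t$ and the angular components $Y_A$ tend to zero by Eq.~\eqref{init}.
Equation \eqref{helm} now gives $\ad^2W=O_*(r^{-n-1})$. As $W$ lies in the
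range of $\ad$, we get $W=O_*(r^{-n-1})$. By induction, $W$ and $Y$ are
rapidly decreasing.

Let $u$ consist of the projections of $W$ onto the eigenspaces of $-\ad^2$
with eigenvalues $\omega_j^2>0$. Let $z=(Y,r^{-1}\grad Y)$, where $\grad$ is
the derivative on the unit sphere acting on Cartesian components. We multiply
Eq.~\eqref{helm} by $r^2/g^{rr}$. The principal part becomes an operator $L$
of case (II). The right-hand side, the error from $g^{rr}=1+O_*(r^{-1})$ and
the commutators with the projections are all $O(\N[u]+|z|)$. Finally,
Eq.~\eqref{trans} reads
\begin{equation}
\pa_sY=O_*(1)\star Y+O_*(e^s)\star W,
\end{equation}
which gives $\pa_sz=O(\N[u]+|z|)$. So Eq.~\eqref{uc} holds, and $Y=0$ for
large $r$.

Thus \emph{there is a covariantly constant field $\lambda_\infty$ near
infinity with $\Phi_t-\lambda_\infty=O_*(r^{-1})$.} These properties
determine $\lambda_\infty$ uniquely, so it inherits the invariance of
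$\Phi_t$ under $t^a$ and $\varphi^a$.

\section{The first law in EYM theory}

We next extend $\lambda_H$ and $\lambda_\infty$ to the whole exterior. A
covariantly constant field $\lambda$ commutes with $F$. By Eq.~\eqref{mom},
$[\Phi_X,\lambda]$ is then covariantly constant too. Invariance of $\lambda$
means that this commutator vanishes, so it is preserved by any covariantly
constant extension to a connected set.

Consider a point where a constant combination $X^a$ of $t^a$ and $\varphi^a$
is timelike. Choose local coordinates with $X^a=\pa_0$ and a gauge
independent of $x^0$. The matrix $g^{ij}$ is positive definite, and is the
inverse of a Riemannian metric on the local space of orbits. Take a geodesic
normal ball of this metric, with radial coordinate $\rho$. Given an invariant
covariantly constant field near the center, extend it over the ball by
parallel transport along $\pa_\rho$.

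Suppose that $Y=0$ for $\rho\le\rho_0$, with $\rho_0>0$ inside the ball. Then
$u=W$ and $z=(Y,\grad Y)$ are rapidly decreasing in the variable $s$ defined
by $\rho-\rho_0=e^{-s}$. Equation \eqref{wave} multiplied by $e^{-2s}$,
together with Eq.~\eqref{trans}, gives Eq.~\eqref{uc} in case (I) with
$\alpha=0$. So $Y$ vanishes somewhat beyond $\rho_0$. By continuity it
vanishes on the whole ball. Near a point where the fields are analytic the
same conclusion is immediate, since parallel transport along coordinate rays
gives an analytic $\lambda$.

By assumption (iii), each point therefore has a neighborhood over which every
invariant covariantly constant germ, based anywhere in that neighborhood,
extends uniquely. Such germs can be continued along all paths. By simple
connectedness the result does not depend on the path. This proves
Eq.~\eqref{main}.

Now let $\lambda$ be covariantly constant. The linearized Yang-Mills equation
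is $D\,\delta{*F}=-[\delta A\wedge *F]$. Since $[\lambda,*F]=0$, invariance
of the inner product gives
\begin{equation}
d\ip{\lambda}{\delta{*F}}=-\ip{\lambda}{[\delta A\wedge *F]}=0 .
\end{equation}
For the same reason $\ip\lambda{\delta{*F}}$ vanishes for a pure gauge
perturbation $\delta A=D\chi$. Thus $\delta Q_C[\lambda]$ is gauge invariant
and has the same value on every surface enclosing the black hole. It is the
conserved charge of Abbott and Deser \cite{ad}, and we drop the label $C$.
The same holds for $Q_C[\lambda]$.

By Eq.~\eqref{main} and the falloff of $\delta F$, we have
$\delta Q_S[\Phi_\xi]=\delta Q[\lambda_H]$ and
$\delta Q_\infty[\Phi_t]=\delta Q[\lambda_\infty]$. Substituting into
Eq.~\eqref{start}, we obtain the first law for a black hole satisfying
(i)--(iii):
\begin{equation}
\frac1{8\pi}(\kappa\,\delta\area-\pa_v\delta\area)
=\delta M-\Omega_H\delta J-\delta Q[\mu],\qquad
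\mu=\lambda_\infty-\lambda_H,\quad D_a\mu=0 .
\label{law}
\end{equation}
It holds for any compact $G$, for any $\kappa\ge0$, and for perturbations
with no symmetry. It does not depend on the choice of lifts, which can change
only by a covariantly constant field $\nu$. A change in the lift of $t^a$
leaves $\mu$ fixed. A change in the lift of $\varphi^a$ shifts $\mu$ by
$-\Omega_H\nu$ and $\delta J$ by $\delta Q[\nu]$, and these shifts cancel.

The field $\mu$ commutes with the holonomy of the connection. Only charges of
the unbroken gauge symmetry can therefore enter the first law. If the gauge
field is irreducible, then $\Phi_\xi=0$ on $\hor$, $\Phi_t\to0$ at infinity,
and
\begin{equation}
\frac1{8\pi}(\kappa\,\delta\area-\pa_v\delta\area)=\delta M-\Omega_H\delta J .
\label{irr}
\end{equation}
This accounts for the vanishing asymptotic potential of the electrically
charged, rotating black holes found numerically in \cite{kk}. If the field is
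irreducible on every collar of $\hor$ and on every neighborhood of infinity,
Eq.~\eqref{irr} follows from Secs.~4 and 5 alone, without assumption (iii).

For $G=\mathrm{SU}(2)$ there is only one other possibility. If a covariantly
constant unit field $n$ exists, then $F_{ab}$ is a multiple of $n$ and
$\ip n{F_{ab}}$ solves the Einstein-Maxwell equations. We can choose $n$ so
that $\mu=\Phi_{bh}n$, and the last term of Eq.~\eqref{law} becomes that of
Eq.~\eqref{em}. This answers the question left open in \cite{gao}. The
horizon integral is either zero or the ordinary Maxwell term.

\section{Staticity of solitons and black holes}

We now combine Eq.~\eqref{main} with the integral identity of Sudarsky and
Wald \cite{sw1,sw2}. Like them, we use a maximal slice $\Sigma$; see
\cite{cw2} for existence theorems. We assume that $\Sigma$ is the union of a
compact set and a surface of constant $t$ in an end obeying (i). We also
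assume that it is tangent to $\varphi^a$, if present, and that the lapse $N$
is positive in its interior. For a soliton $\Sigma$ has no boundary. For a
black hole it ends on a bifurcation surface, where the fields and the lifts
are smooth.

For a black hole, set $\Psi=\Phi_\xi-\lambda_H$. For a soliton, set
$\xi^a=t^a$ and $\Psi=\Phi_t-\lambda_\infty$. Write $\xi^a=Nn^a+\beta^a$,
where $n^a$ is now the future unit normal. Let $K_{ij}=\grad_in_j$ and
$E_i=F_{ia}n^a$, and let $\mathcal D$ be the induced derivative on $\Sigma$.
The Killing equation, Eq.~\eqref{mom} and the constraints give
\begin{align}
\mathcal D_{(i}\beta_{j)}&=-NK_{ij},&
\mathcal D_j\Psi&=NE_j-\beta^iF_{ij},\nonumber\\
\mathcal D^jK_{ij}&=-2\ip{E^j}{F_{ij}},&\mathcal D_jE^j&=0 .
\end{align}
Therefore
\begin{equation}
\mathcal D_j\left(2\ip\Psi{E^j}-K^{ij}\beta_i\right)
=N\left(K_{ij}K^{ij}+2\ip{E_i}{E^i}\right).
\label{swid}
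\end{equation}

For a soliton, $\Psi$ and $\beta^i$ are $O(r^{-1})$, so the flux at infinity
vanishes. Hence $K_{ij}=0$ and $E_i=0$. The shift of $t^a$ is then a Killing
field of an asymptotically flat slice which tends to zero at infinity, so it
vanishes. Thus \emph{every such soliton is static and purely magnetic, for
any compact gauge group.} In particular, the slowly rotating excitations of
the Bartnik-McKinnon solitons found in \cite{bhsv} are not tangent to a
family of exact solutions in this class.

For a black hole, $\Psi$ and $\beta^i$ vanish on the bifurcation surface. The
canonical angular momentum is
\begin{equation}
J=\frac1{8\pi}\int_\infty
\left(2\ip{\Phi_\varphi}{E^j}-K^{ij}\varphi_i\right)dS_j ,
\end{equation}
and integration of Eq.~\eqref{swid} gives
\begin{equation}
\Omega_HJ+Q[\mu]=\frac1{8\pi}\int_\Sigma
N\left(K_{ij}K^{ij}+2\ip{E_i}{E^i}\right).
\end{equation}
If the gauge field is irreducible, $\mu=0$. Then \emph{$\Omega_HJ\ge0$, and
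the black hole is static and purely magnetic whenever $\Omega_H=0$ or $J=0$.}
This extends the theorems excluding non-Abelian dyons \cite{dyon} beyond
spherical symmetry.

A reducible SU(2) black hole is an Einstein-Maxwell black hole, whose
magnetic charge can be removed by a duality rotation. If $\Omega_H=0$, it is
static by the Einstein-Maxwell staticity theorem \cite{sw2}. Hence
\emph{every SU(2) black hole in this class with $\Omega_H=0$ is static},
with no condition on its potential or charge.

\section{Conclusions}

The Yang-Mills potentials of a stationary solution, on the horizon and at
infinity, are boundary values of exact gauge symmetries. The two surface
terms of \cite{sw1,gao,prabhu} consequently reduce to the single conserved
charge in Eq.~\eqref{law}, which is absent for irreducible fields. The
derivation of the first law uses no bifurcation surface and includes extremal
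horizons. The same result removes the boundary term that obstructed the EYM
staticity theorems.

The results near the horizon and near infinity require only smoothness at
the horizon and the falloff \eqref{fall}, as stated in (i) and (ii). Joining
them requires (iii). We have not treated nonanalytic solutions containing a
region where no combination of the Killing fields is timelike.

\end{document}
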